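\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Price of Approaching $\sqrt2$ for Euclidean Bottleneck Steiner Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Euclidean bottleneck Steiner tree problem, we connect $n$ terminals using $k$ additional points so that the longest edge is as short as possible. Wang and Du [2002] showed that no approximation ratio below $\sqrt2$ is possible unless $\mathrm{P}=\mathrm{NP}$. To our knowledge, no better lower bound has been published in any dimension. Is $\sqrt2$ the right answer?

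We show that it is not, in every dimension $d\ge3$: no ratio below $\sqrt{8/3}\approx1.633$ is possible. We then determine how far out of reach $\sqrt2$ is. In unrestricted dimension, a polynomial-time algorithm with ratio $\sqrt2+\delta$ needs $(1-o(1))\,k\ln(1/\delta)$ points, and $(\ln(1/\delta)+O(1))\,k$ points suffice.

With no extra points, we attain the ratio $\sqrt{8/3}$ for two restricted versions: when Steiner points may not be adjacent, and when each full component may branch only once. This settles the approximability of both versions for all $d\ge3$. For unrestricted trees with no extra points, the exact threshold remains open.
\end{abstract}

\section{Introduction}

Relay placement is a basic problem in geometric network design. A set of stations must communicate, a limited number of relays may be added, and the transmission range should be as small as possible. Bottleneck versions of the Steiner tree problem model this task, and have been studied since the work of Sarrafzadeh and Wong~\cite{SW92}.

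We consider the formulation of Wang and Du~\cite{WD02}. The input is a set $P\subset\R^d$ of \emph{terminals} and an integer $k$. A solution is a tree that spans $P$ and at most $k$ freely placed \emph{Steiner points}. Its \emph{bottleneck} is the length of its longest edge, and $\OPT$ denotes the smallest possible bottleneck.

\paragraph{The number $\sqrt2$.}
Wang and Du proved that ratios below $\sqrt2$ are NP-hard to achieve, already in the plane. The constant has a geometric explanation. Among any four points of a unit disk, two are within distance $\sqrt2$. An algorithm that may stretch edges by $\sqrt2$ therefore never needs a Steiner point with four terminal neighbors. Steiner points with three terminal neighbors, in turn, can be selected optimally by matroid parity.

\paragraph{Leaving the plane.}
This explanation fails in three dimensions.

\begin{example}[A tetrahedral junction]\label{ex:tetra}
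Let $v_1=(1,1,1)$, $v_2=(1,-1,-1)$, $v_3=(-1,1,-1)$ and $v_4=(-1,-1,1)$. One Steiner point at the origin joins these four points with edges of length $\sqrt3$. Any two of them are at distance $2\sqrt2$, so no direct edge is available until the stretch reaches $\sqrt{8/3}$.
\end{example}

\begin{question}\label{q:main}
Can the ratio $\sqrt2$ be approached in polynomial time in dimensions $d\ge3$? If not, how many additional Steiner points does this require?
\end{question}

We answer the first part negatively, and the second part up to lower-order terms.

\subsection{Our Model}

A \emph{$(\rho,\beta)$-approximation} is a polynomial-time algorithm that returns a tree with at most $\beta k$ Steiner points and bottleneck at most $\rho\cdot\OPT$. Here $\OPT$ always refers to the budget $k$. A \emph{$\rho$-approximation} is the case $\beta=1$. Coordinates are rational, and $k\ge1$ is written in unary.

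We also consider restricted trees. Splitting a tree at its terminals yields its \emph{full components}. A full component is a \emph{spider} if it consists of one central Steiner point and internally disjoint paths, called \emph{legs}, from this point to terminals. In an \emph{$h$-spider tree}, each full component is a single edge or a spider whose legs have at most $h$ edges. In the \emph{$h$-spider problem}, both the algorithm and the optimum are confined to such trees.

For $h=1$, this forbids adjacent Steiner points, a restriction studied in the plane by Li, Zhu and Ma~\cite{LZM04}. For $h=\infty$, it allows arbitrary chains of relays, with at most one branching point per full component.

\subsection{Our Results}

All algorithms below are deterministic, and all lower bounds assume $\mathrm P\ne\mathrm{NP}$.

\begin{enumerate}
\item For \emph{every dimension $d\ge3$}, there is no $\rho$-approximation with $\rho<\sqrt{8/3}$. This holds even if the algorithm may use $(1+\eta)k$ Steiner points, for an absolute constant $\eta>0$ (Theorem~\ref{thm:hard3}). It improves the bound $\sqrt2$ of~\cite{WD02}.

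\item For \emph{unrestricted dimension}, the best $\beta$ for which a $(\sqrt2+\delta,\beta)$-approximation exists lies between
\[
\ln(1/\delta)-O(\ln\ln(1/\delta))\qquad\text{and}\qquad\ln(1/\delta)+O(1).
\]
For ratio exactly $\sqrt2$ in a fixed dimension $d$, it lies between $\ln d-O(\ln\ln d)$ and $\ln(d+1)+4$ (Theorems~\ref{thm:hardlog} and~\ref{thm:greedy}).

\item For the \emph{$h$-spider problem}, we give a $\sqrt{8/3}$-approximation for every $h$ and every dimension (Theorem~\ref{thm:spider}). The ratio is optimal for all $h\ge1$ and $d\ge3$.
\end{enumerate}

We do not match the lower bound $\sqrt{8/3}$ for unrestricted trees with $\beta=1$. Proposition~\ref{prop:barrier} identifies an obstacle. Trees whose full components have at most three terminals cannot guarantee a ratio below $\sqrt3$ in $\R^5$, or below $\sqrt{39}/4\approx1.561$ in the plane.

\subsection{Our Techniques}

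\paragraph{One parameter for both bounds.}
For a target ratio $\rho$, terminals within distance $\rho\cdot\OPT$ can be joined for free. Let $s$ be the largest possible number of the resulting components that one optimal Steiner point can touch. The regular simplex is extremal for $s$ (Section~\ref{sec:sep}). Both our algorithms and our lower bounds are governed by this number.

\paragraph{Wiring simplices together.}
In Section~\ref{sec:hard}, each set of a set cover instance becomes a simplex, and each element becomes a wire of terminals. Different wires come close only at the simplices. We place the simplices so far apart that even the whole relay budget cannot span the gap between two of them.

\paragraph{Stopping the greedy algorithm early.}
There are at most $sk$ components at the start. Greedy merging reduces their number to $2k$ with about $k\ln s$ points. At that stage, subdividing a spanning tree costs only $O(k)$ more (Section~\ref{sec:greedy}). When $s=3$, matroid parity replaces the greedy step for spider trees and loses no points (Section~\ref{sec:spider}).

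\subsection{Related Work}

\paragraph{Bottleneck Steiner trees.}
Wang and Du~\cite{WD02} gave a $2$-approximation in the plane. Randomized algorithms based on full components with three terminals achieve $1.866+\varepsilon$~\cite{WL02} and $\sqrt3+\varepsilon$~\cite{DWX01} there. For planar instances whose optimum has no adjacent Steiner points, Li, Zhu and Ma~\cite{LZM04} obtain $\sqrt2+\varepsilon$. Section~\ref{sec:spider} follows the strategy of these papers, which use the hypertree algorithm of Pr\"omel and Steger~\cite{PS00}. In finite metrics with prescribed candidate Steiner points, the optimal ratio is $2$~\cite{ACK11}. The planar problem is fixed-parameter tractable in $k$~\cite{BLLSX}.

\paragraph{Minimizing the number of relays.}
One can instead fix the range and minimize the number of Steiner points. Cohen and Nutov~\cite{CN18} approximate this problem within a factor logarithmic in the degree of an optimal tree. Section~\ref{sec:greedy} uses the same principle, that bounded degree limits the loss of a greedy algorithm. In our setting, the stretch supplies a bound that does not depend on the dimension.

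\paragraph{Geometric reductions.}
Drawing a combinatorial instance with chains of points is a standard technique, used for example in~\cite{FG88,WD02}. Our reductions apply it with simplicial junctions.

\section{Preliminaries}

We assume $n=|P|\ge2$. We also assume that Steiner points are never leaves, since such leaves can be deleted.

\subsection{Known Results}

In \emph{$b$-set cover}, we are given sets of size at most $b$, and we seek the fewest sets that cover their union.

\begin{fact}\label{fact:cover}
There are absolute constants $\eta,C>0$ such that the following tasks are NP-hard.
\begin{enumerate}
\item[(a)] Approximating $3$-set cover within $1+\eta$. This holds already for vertex cover in cubic graphs~\cite{AK00}.
\item[(b)] For each sufficiently large fixed $b$, approximating $b$-set cover within $\ln b-C\ln\ln b$~\cite{Tre01}.
\end{enumerate}
\end{fact}

\begin{fact}[Weighted linear matroid parity~\cite{IK17}]\label{fact:parity}
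Let the columns of a matrix over a finite field be partitioned into weighted pairs. With polynomially many arithmetic operations, one can deterministically find a minimum-weight set of pairs whose columns form a basis of the column space, or report that none exists.
\end{fact}

\subsection{Guessing the Bottleneck}

Let $\mu$ be the bottleneck of a minimum spanning tree of $P$. Then
\begin{equation}\label{eq:range}
\mu/(k+1)\le\OPT\le\mu,
\end{equation}
and the same bounds hold for the $h$-spider optimum. The upper bound is clear. For the lower bound, deleting a longest edge of the spanning tree splits $P$ into two parts at distance $\mu$. Every solution joins these parts by a path with at most $k+1$ edges.

Let $\mathcal B$ consist of the following \emph{thresholds}:
\begin{itemize}
\item all numbers $|p-q|/j$, for distinct $p,q\in P$ and integers $1\le j\le2k$;
\item all numbers $\frac{\mu}{k+1}(8/7)^{i/2}$, for integers $i\ge0$, that are at most $2\mu$.
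\end{itemize}
There are polynomially many thresholds. Their squares are rational, so they can be compared with distances exactly.

\begin{lem}\label{lem:guess}
Let $\mu/(k+1)\le\lambda\le\mu$ and $\sqrt2\le\rho\le2$. Let $B$ be the largest threshold with $B\le\rho\lambda$. Then $B\ge\sqrt{7/8}\,\rho\lambda>\lambda$. Moreover, for distinct $p,q\in P$ and integers $1\le j\le2k$,
\[
|p-q|\le j\rho\lambda\quad\Longrightarrow\quad|p-q|\le jB.
\]
\end{lem}

\begin{proof}
Some threshold of the second kind lies in $[\sqrt{7/8}\,\rho\lambda,\rho\lambda]$, which gives the first claim. If $|p-q|\le j\rho\lambda$, then $|p-q|/j$ is a threshold not exceeding $\rho\lambda$, so it is at most $B$.
\end{proof}

\section{Separated Points in a Ball}\label{sec:sep}

This section records the geometric facts that we need. For an integer $t\ge2$, let
\[
\rho_t=\sqrt{\frac{2t}{t-1}}.
\]
This is the edge length of a regular simplex with $t$ vertices and circumradius $1$. In particular, $\rho_4=\sqrt{8/3}$.

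\begin{definition}
For $\sqrt2<\rho<2$, let $s(\rho)$ be the largest integer $t$ with $\rho_t>\rho$.
\end{definition}

Explicitly, $s(\rho)=\lceil\rho^2/(\rho^2-2)\rceil-1$, so $s(\sqrt2+\delta)=\Theta(1/\delta)$ as $\delta\to0$. The next lemma is classical (see Rankin~\cite{Ran55}). We include its short proof.

\begin{lem}\label{lem:sep}
\begin{enumerate}
\item[(a)] Among any $t\ge2$ vectors, there are two, $x$ and $y$, with $|x-y|\le\rho_t\max\{|x|,|y|\}$.
\item[(b)] Among any $d+2$ vectors in $\R^d$, there are two with $|x-y|\le\sqrt2\max\{|x|,|y|\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The claim is trivial if some vector is zero. Otherwise, let $u_1,\dots,u_t$ be the normalized vectors. Since $|\sum_iu_i|^2\ge0$, some pair satisfies $\langle u_i,u_j\rangle\ge-1/(t-1)$. The corresponding vectors satisfy
\[
|x-y|^2\le|x|^2+|y|^2+\frac{2|x||y|}{t-1}\le\rho_t^2\max\{|x|,|y|\}^2.
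\]

(b) It suffices to find a pair with nonnegative inner product. The vectors are affinely dependent. Hence there are disjoint nonempty index sets $I,J$ and positive coefficients with $w:=\sum_{i\in I}\alpha_ix_i=\sum_{j\in J}\alpha_jx_j$. If all pairwise inner products were negative, we would have $\langle w,w\rangle<0$.
\end{proof}

Consequently, a ball of radius $\lambda$ contains at most $s(\rho)$ points at pairwise distances greater than $\rho\lambda$. For $\rho=\sqrt2$ in $\R^d$, it contains at most $d+1$ such points.

\section{Hardness of Approximation}\label{sec:hard}

We first state what we need from a drawing of a set cover instance, and then give two drawings. Fix sets $T_1,\dots,T_m$ with union $\{1,\dots,N\}$. Introduce a root element $0$, and write $T_j^+=T_j\cup\{0\}$.

\subsection{From Layouts to Covers}

\begin{definition}\label{def:layout}
An \emph{$(r,D,R)$-layout} consists of a terminal set partitioned into nonempty \emph{classes} $P_0,\dots,P_N$, points $c_1,\dots,c_m$, and sets $Q_j\subseteq\bigcup_{e\in T_j^+}P_e$ for $j=1,\dots,m$, such that:
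\begin{enumerate}
\item[(L1)] each class can be connected by edges of length at most $r$;
\item[(L2)] $c_j$ is within distance $r$ of $P_e$ for every $e\in T_j^+$;
\item[(L3)] terminals of different classes are at distance at least $D$;
\item[(L4)] two terminals of different classes at distance less than $R$ lie in a common $Q_j$;
\item[(L5)] $Q_j$ and $Q_{j'}$ are at distance at least $R$ whenever $j\ne j'$.
\end{enumerate}
\end{definition}

\begin{lem}\label{lem:layout}
Consider an $(r,D,R)$-layout in a Euclidean space of any dimension.
\begin{enumerate}
\item[(a)] A cover by $k$ sets yields a $1$-spider tree with at most $k$ Steiner points and bottleneck at most $r$.
\item[(b)] Suppose $(k'+1)D\le R$. From any tree with at most $k'$ Steiner points and bottleneck less than $D$, we can compute a cover by at most $k'$ sets in polynomial time.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Connect each class using (L1). For each set $T_j$ in the cover, join $c_j$ to the classes of $T_j^+$ using (L2). Every class is now connected to $P_0$, and no two Steiner points are adjacent. Take a spanning tree and delete its Steiner leaves.

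(b) Call a connected component of the subgraph induced by the Steiner points a \emph{cluster}. There are at most $k'$ clusters. Two terminals adjacent to the same cluster are at distance less than $(k'+1)D\le R$. By (L5), each cluster is therefore adjacent to at most one set $Q_j$. Select $T_j$ whenever some cluster is adjacent to $Q_j$. This selects at most $k'$ sets.

Fix an element $e\ge1$, and follow a path in the tree from $P_e$ to $P_0$. Let $p$ be the last terminal of $P_e$ on this path, and let $q$ be the next terminal. By (L3), $p$ and $q$ are not adjacent. They are thus adjacent to a common cluster, and so $|p-q|<R$. By (L4), both lie in some $Q_j$. Then $T_j$ is selected, and $p\in Q_j$ implies $e\in T_j$.
\end{proof}

\subsection{Two Layouts}

Both layouts begin with a skeleton made of line segments. Each set $T_j$ has a \emph{site}, and each element $e$ has a \emph{bus} at its own height. For each $e\in T_j^+$, a path of three segments leads from site $j$ to the bus of $e$. We call these segments the \emph{arm}, the \emph{riser} and the \emph{stub}. They belong to $e$, as does its bus. We will verify the following property:
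\begin{itemize}
\item[$(*)$] Segments of different elements are at distance at least $1$, unless they are arms of the same site. Arms of different sites are always at distance at least $1$.
\end{itemize}
We then scale the skeleton by an integer $R\ge3$, place the class $P_e$ on the segments of $e$, and let $Q_j$ consist of the terminals on the arms of site $j$. Property $(*)$ gives (L4) and (L5). In both layouts $D\le3\le R$, so (L3) needs to be checked only for arms of the same site.

\begin{lem}\label{lem:3d}
If all sets have size at most $3$, then for every integer $R\ge3$ a $(\sqrt3,2\sqrt2,R)$-layout in $\R^3$ can be built in time polynomial in $N$, $m$ and $R$.
\end{lem}

\begin{proof}
Site $j$ is the point $(4j,0,0)$. The bus of $e$ is $\{(x,0,e+2):0\le x\le4m+1\}$. Assign to the elements of $T_j^+$ distinct vectors from Example~\ref{ex:tetra}. If $e$ receives $(a,b,c)$, its path is
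\[
(4j,0,0)\to(4j+a,b,c)\to(4j+a,b,e+2)\to(4j+a,0,e+2).
\]

We verify $(*)$. The stubs and the bus of $e$ lie at height $e+2$, while all arms lie at height at most $1$. Arms of different sites differ by at least $2$ in the first coordinate. This handles all pairs that contain no riser.

For a riser, project to the first two coordinates, where it becomes the point $(4j+a,b)$. This point is at distance at least $1$ from the projection of every bus, and at least $2$ from the projected paths of other sites. The four vectors have distinct sign patterns $(a,b)$. Hence every other path of site $j$ projects into a different closed quadrant around $(4j,0)$, which is at distance at least $1$ from $(4j+a,b)$. This proves $(*)$.

After scaling, let $c_j$ be site $j$. Let $P_e$ consist of all integer points on the segments of $e$, except the sites. Consecutive terminals are at distance $\sqrt3$ on arms and $1$ elsewhere, which gives (L1). The first terminal on each arm is at distance $\sqrt3$ from its site, which gives (L2). Finally, for $i\ne i'$ and $t,t'\ge1$,
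\[
|tv_i-t'v_{i'}|^2=3t^2+3t'^2+2tt'\ge8,
\]
which gives (L3).
\end{proof}

\begin{lem}\label{lem:highd}
Fix $s\ge2$. If all sets have size at most $s-1$, then for every integer $R\ge3$ a $(\sqrt{1-1/s},\sqrt2,R)$-layout in $\R^{s+2}$ can be built in time polynomial in $N$, $m$ and $R$.
\end{lem}

\begin{proof}
Write points as $(x,y,z)\in\R^s\times\R\times\R$, and let $u_1,\dots,u_s$ be the standard basis of $\R^s$. Site $j$ is $(0,j,0)$. The bus of $e$ is $\{(0,y,e+1):1\le y\le m\}$. Assign distinct basis vectors to the elements of $T_j^+$. If $e$ receives $u_i$, its path is
\[
(0,j,0)\to(u_i,j,0)\to(u_i,j,e+1)\to(0,j,e+1).
\]

For $(*)$, pairs that contain no riser are separated by the coordinate $z$, or by $y$ in the case of two arms. Now consider a riser, on which $x=u_i$ and $y=j$. Paths of other sites differ from it by at least $1$ in $y$. All buses, and all other paths of site $j$, have $x_i=0$. This proves $(*)$.

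After scaling, let $P_e$ consist of the points on the segments of $e$ whose coordinates are multiples of $1/2$, except those at distance less than $1$ from a site. Consecutive terminals are at distance $1/2\le\sqrt{1-1/s}$, which gives (L1). Let $c_j=(\frac1s\sum_iu_i,Rj,0)$. Its distance from $(u_i,Rj,0)$ is $\sqrt{1-1/s}$, which gives (L2). For $i\ne i'$ and $t,t'\ge1$ we have $|tu_i-t'u_{i'}|\ge\sqrt2$, which gives (L3).
\end{proof}

\subsection{The Lower Bounds}

\begin{lem}\label{lem:transfer}
Fix $s\ge2$, $\rho<\rho_s$ and $\beta\ge1$. Suppose that $d\ge s+2$, or that $s=4$ and $d\ge3$. Then a $(\rho,\beta)$-approximation in $\R^d$ yields a $\beta$-approximation for $(s-1)$-set cover. The same holds for a $(\rho,\beta)$-approximation of the $h$-spider problem, for any $h\ge1$.
\end{lem}

\begin{proof}
Build the layout of Lemma~\ref{lem:3d} or Lemma~\ref{lem:highd} with $R=3(\lceil\beta\rceil m+1)$, and pad it with zero coordinates if necessary. In both cases $D/r=\rho_s$. Run the algorithm for each $k=1,\dots,m$. Whenever its bottleneck is less than $D$, extract a cover by Lemma~\ref{lem:layout}(b). Return the smallest cover found.

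Let $\tau$ be the size of a minimum cover. For $k=\tau$, Lemma~\ref{lem:layout}(a) shows that the optimum is at most $r$, with or without the spider restriction. The returned bottleneck is then at most $\rho r<D$, so we obtain a cover of size at most $\beta\tau$.
\end{proof}

\begin{thm}\label{thm:hard3}
There is an absolute constant $\eta>0$ such that, unless $\mathrm P=\mathrm{NP}$, no $(\rho,1+\eta)$-approximation exists in $\R^d$ for any $d\ge3$ and $\rho<\sqrt{8/3}$. The same holds for the $h$-spider problem, for every $h\ge1$.
\end{thm}

\begin{proof}
Combine Lemma~\ref{lem:transfer} for $s=4$ with Fact~\ref{fact:cover}(a).
\end{proof}

\begin{thm}\label{thm:hardlog}
Assume $\mathrm P\ne\mathrm{NP}$.
\begin{enumerate}
\item[(a)] For sufficiently small $\delta>0$, every $(\sqrt2+\delta,\beta)$-approximation has $\beta\ge\ln(1/\delta)-O(\ln\ln(1/\delta))$. This holds already in a fixed dimension $d=O(1/\delta)$.
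\item[(b)] For sufficiently large fixed $d$, every $(\sqrt2,\beta)$-approximation in $\R^d$ has $\beta\ge\ln d-O(\ln\ln d)$.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Lemma~\ref{lem:transfer} with Fact~\ref{fact:cover}(b). For (a), take $s=s(\sqrt2+\delta)=\Theta(1/\delta)$ and $d=s+2$. For (b), take $s=d-2$ and note that $\rho_s>\sqrt2$.
\end{proof}

\section{A Matching Algorithm with Additional Steiner Points}\label{sec:greedy}

We now match Theorem~\ref{thm:hardlog}, making no assumption on the shape of the optimal tree.

Fix an integer $s$. Let $Z$ contain the center of the smallest enclosing ball of every nonempty set of at most $s$ terminals. Each such center is the circumcenter of an affinely independent subset, taken within its affine hull. So $Z$ is rational and can be computed in polynomial time.

The algorithm builds a forest. A \emph{group} is the set of terminals in one component of the current forest. A \emph{$B$-chain} between distinct terminals $p,q$ is the segment $pq$, evenly subdivided by $\lceil|p-q|/B\rceil-1$ Steiner points.

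\begin{algorithm}[H]
\caption{Merge-Then-Chain}\label{alg:greedy}
\KwIn{Terminals $P$, budget $k$, threshold $B$}
Start with a spanning forest of the graph that joins terminals at distance at most $B$\;
\While{there are more than $2k$ groups}{
Choose $z\in Z$ that is within distance $B$ of the largest number of groups\;
If this number is less than $2$, reject $B$\;
Add $z$ and join it to a nearest terminal in each of these groups\;
}
Join the remaining groups by $B$-chains, along a spanning tree that uses the fewest Steiner points\;
\end{algorithm}

\begin{thm}\label{thm:greedy}
For every fixed $\rho\in(\sqrt2,2)$, there is a $(\rho,\ln s(\rho)+4)$-approximation in unrestricted dimension. For every fixed $d$, there is a $(\sqrt2,\ln(d+1)+4)$-approximation in $\R^d$.
\end{thm}

\begin{proof}
In the first case let $s=s(\rho)$. In the second, let $\rho=\sqrt2$ and $s=d+1$. Let $t$ be the least positive integer with $s(1-1/k)^t\le1$, so that $t\le k\ln s+1$.

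We run Algorithm~\ref{alg:greedy} for every threshold, counting the points on the chains before constructing them. We return the tree for the smallest threshold that needs at most $t+4k-2$ Steiner points. This number is at most $(\ln s+4)k$.

Let $T^*$ be an optimal tree, and let $\lambda=\OPT$. By~\eqref{eq:range}, Lemma~\ref{lem:guess} provides a threshold $B\le\rho\lambda$. It suffices to show that this threshold succeeds.

\emph{The merging phase.}
Suppose that there are $g\ge2$ groups. By Lemma~\ref{lem:guess}, terminals in different groups are more than $\rho\lambda$ apart. Thus no edge of $T^*$ joins two groups, and every group is adjacent in $T^*$ to a Steiner point. By Lemma~\ref{lem:sep}, each Steiner point of $T^*$ is adjacent to at most $s$ groups. Hence $g\le sk$.

Some Steiner point of $T^*$ is adjacent to at least $g/k$ groups. Choose one of its neighbors in each of these groups. There are at most $s$ chosen terminals, and their smallest enclosing ball has radius at most $\lambda\le B$. Its center lies in $Z$. So if $g>2k$, the algorithm does not reject, and the new number $g'$ of groups satisfies
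\[
g'-k\le g-\frac gk+1-k=(g-k)\Bigl(1-\frac1k\Bigr).
\]
Initially $g-k\le sk$. The loop therefore ends after at most $t$ iterations.

\emph{The chaining phase.}
Contract each of the at most $2k$ remaining groups in $T^*$, and take a spanning tree of the resulting graph. This tree has at most $3k-1$ edges. At most $k-1$ of them join two Steiner points. The degrees of its Steiner points thus sum to at most $4k-2$.

Walk around this tree, traversing each edge twice, and cut the walk at every visit to a group. Each Steiner point is visited as many times as its degree. A piece of the walk that passes through $j$ Steiner points corresponds to a walk in $T^*$ between two terminals. These terminals are at distance at most $(j+1)\lambda\le(j+1)B$. If they lie in different groups, a $B$-chain between them uses at most $j$ points.

These chains connect all the groups and use at most $4k-2$ points in total. The spanning tree chosen by the algorithm uses no more.
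\end{proof}

\section{Spider Trees without Additional Steiner Points}\label{sec:spider}

In this section we match Theorem~\ref{thm:hard3} for the $h$-spider problem. A tree is \emph{$3$-restricted} if each of its full components has at most three terminals. We first recall how to optimize over such components.

\subsection{Minimum-Weight Hypertrees}

A \emph{hypertree} on $P$ is a family $H$ of pairs and triples that connects $P$ and satisfies $\sum_{X\in H}(|X|-1)=n-1$. The terminal sets of the full components of a $3$-restricted tree form a hypertree. The following reduction to matroid parity is standard (compare~\cite{PS00}).

\begin{lem}\label{lem:hypertree}
Given weighted pairs and triples of $P$, we can find in polynomial time a minimum-weight hypertree among them, or report that none exists.
\end{lem}

\begin{proof}
Try each possible number $j\in\{0,\dots,n-1\}$ of pairs in the hypertree. Work over a prime field $\mathbb F$ of polynomial size with more than $n^2$ elements, and give each pair its own field element $a$. Let $W$ be the direct sum of $\mathbb F^j$ and the space of vectors in $\mathbb F^P$ with coordinate sum zero. Write $\chi_p$ for the unit vector of $p\in P$.

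Represent a triple $\{p,q,r\}$ by the columns $\chi_p-\chi_q$ and $\chi_p-\chi_r$. Represent a pair $\{p,q\}$ by the columns $\chi_p-\chi_q$ and $(1,a,\dots,a^{j-1})\in\mathbb F^j$. For $j=0$, omit the pairs.

Any $j$ of these Vandermonde vectors are independent. Hence a family gives a basis of $W$ exactly when it is a hypertree with $j$ pairs. If the columns do not span $W$, skip this $j$. Otherwise, apply Fact~\ref{fact:parity}.
\end{proof}

\subsection{The Algorithm}

A leg has at most $k$ edges, so we may assume $h\le k$.

\begin{algorithm}[H]
\caption{Cheapest-Hypertree}\label{alg:spider}
\KwIn{Terminals $P$, leg bound $h$, threshold $B$}
\For{each pair $p,q$ with $|p-q|\le2hB$}{
Give it the weight $\lceil|p-q|/B\rceil-1$\;
}
\For{each triple $p_1,p_2,p_3$}{
Try all $z=p_1+\frac{a}{8h}(p_2-p_1)+\frac{b}{8h}(p_3-p_1)$ with $a,b\in\{0,\dots,8h\}$\;
For each $z$, let $\ell_i(z)=\max\{1,\lceil|z-p_i|/B\rceil\}$, and discard $z$ if some $\ell_i(z)>h$\;
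If any $z$ remains, give the triple the weight $\min_z\sum_i\ell_i(z)-2$\;
}
Return a minimum-weight hypertree among the pairs and triples that received a weight\;
\end{algorithm}

\begin{thm}\label{thm:spider}
For every $h$, the $h$-spider problem has a deterministic $\sqrt{8/3}$-approximation in unrestricted dimension.
\end{thm}

\begin{proof}
We run Algorithm~\ref{alg:spider} for all thresholds, and take the smallest one that gives a hypertree of weight at most $k$. Each pair is realized by a $B$-chain, and each triple by a spider centered at its best point $z$. The weights count the Steiner points used. A chain with at most $2h$ edges is a single edge, or a spider with two legs of at most $h$ edges. So the output is an $h$-spider tree with at most $k$ Steiner points and bottleneck at most $B$.

Let $T^*$ be an optimal $h$-spider tree, with bottleneck $\lambda$. Let $B$ be given by Lemma~\ref{lem:guess} for $\rho=\rho_4$. Then $B\le\rho_4\lambda$ and $B\ge\sqrt{7/3}\,\lambda>\frac32\lambda$. We show that this threshold admits a hypertree of weight at most $k$.

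\emph{Reducing to three legs.}
Suppose that a spider of $T^*$, with center $c$, has at least four legs. Let $\ell_p$ be the number of edges on the leg to $p$, so that $|p-c|\le\ell_p\lambda$. By Lemma~\ref{lem:sep}(a), two of its terminals $p,q$, named so that $\ell_p\ge\ell_q$, satisfy $|p-q|\le\rho_4\ell_p\lambda$. By Lemma~\ref{lem:guess}, $|p-q|\le\ell_pB$.

Delete the leg to $p$, which frees $\ell_p-1$ Steiner points, and insert the $B$-chain between $p$ and $q$. The result is still a tree. The new component is a pair of weight at most $\ell_p-1$. Repeat until each original spider has at most three legs.

\emph{Paying for the remaining components.}
A remaining component with two terminals is a path with $j\le2h$ edges, each of length at most $\lambda\le B$. Its pair has weight at most $j-1$, which is the number of its Steiner points.

Now take a spider with terminals $p_1,p_2,p_3$ and legs of $\ell_1,\ell_2,\ell_3\le h$ edges. Project its center onto the convex hull of the three terminals. This increases none of its distances to them. Write the projection as $p_1+\alpha(p_2-p_1)+\alpha'(p_3-p_1)$ with $\alpha,\alpha'\in[0,1]$, and round both coefficients down to multiples of $1/(8h)$.

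The terminals are pairwise within $2h\lambda$, so rounding moves the point by at most $\lambda/2$. The resulting point $z$ is tried by the algorithm, and
\[
|z-p_i|\le\bigl(\ell_i+\tfrac12\bigr)\lambda\le\tfrac32\ell_i\lambda\le\ell_iB.
\]
The triple therefore has weight at most $\ell_1+\ell_2+\ell_3-2$, which is again the number of its Steiner points. Summing over all components gives weight at most $k$.
\end{proof}

\subsection{The Limits of Three-Terminal Components}

Once a full component of the optimum may branch more than once, $3$-restricted trees no longer suffice.

\begin{prop}\label{prop:barrier}
There are instances with $\OPT\le1$ in which every $3$-restricted tree with at most $k$ Steiner points has bottleneck at least
\begin{enumerate}
\item[(a)] $\sqrt3$, in $\R^5$;
\item[(b)] $\sqrt{39}/4$, in $\R^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Both instances have six terminals. The terminal sets $X$ of the full components of any tree therefore satisfy $\sum_X(|X|-1)=5$.

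(a) Let $k=2$, and let $w_1,w_2,w_3\in\R^2$ be unit vectors at mutual angles $120^\circ$. The terminals are $(w_i,0,0)$ and $(0,w_i,1)$ in $\R^2\times\R^2\times\R$. The Steiner points $(0,0,0)$ and $(0,0,1)$ give bottleneck $1$.

All distances between terminals equal $\sqrt3$. With a smaller bottleneck, each full component thus contains a Steiner point. A $3$-restricted tree has at least three full components, so it exceeds the budget.

(b) Let $k=4$, identify $\R^2$ with $\mathbb C$, and put $\omega=e^{2\pi i/3}$ and $\theta=\arccos(5/8)$. The terminals are $\omega^j(1+e^{\pm i\theta})$ for $j=0,1,2$. The Steiner points $0,1,\omega,\omega^2$ give bottleneck $1$.

The terminals lie on a circle of radius $\sqrt{2+2\cos\theta}=\sqrt{13}/2$. Their angular gaps alternate between $\theta<60^\circ$ and $120^\circ-\theta$. So their minimum distance is $2\sin\theta=\sqrt{39}/4$. Among any three terminals, two have the same sign, and these two are at distance $\sqrt3\cdot\sqrt{13}/2=\sqrt{39}/2$.

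Suppose the bottleneck is below $\sqrt{39}/4$. Then a component with two terminals needs a Steiner point. A component with three terminals needs at least two, since no single point is close enough to all three. A $3$-restricted tree thus needs at least five Steiner points.
\end{proof}

\section{Conclusion and Future Directions}

We have shown that $\sqrt2$ is not the approximation threshold of the Euclidean bottleneck Steiner tree problem in any dimension $d\ge3$. We determined, up to lower-order terms, how many additional Steiner points are needed to approach it, and we found the exact threshold for spider trees.

The main remaining question is whether $\sqrt{8/3}$ can be attained for unrestricted trees with no additional points. In the plane, the corresponding question for $\sqrt2$ is also open. By Proposition~\ref{prop:barrier}, a positive answer for $d=2$ or $d\ge5$ must use full components with at least four terminals.

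\begin{thebibliography}{99}

\bibitem{ACK11} A.~K. Abu-Affash, P.~Carmi and M.~J. Katz. Bottleneck Steiner tree with bounded number of Steiner vertices. In \emph{CCCG}, 2011.

\bibitem{AK00} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. \emph{Theoretical Computer Science} 237, 2000.

\bibitem{BLLSX} S.~Bandyapadhyay, W.~Lochet, D.~Lokshtanov, S.~Saurabh and J.~Xue. Euclidean bottleneck Steiner tree is fixed-parameter tractable. arXiv:2312.01589, 2023.

\bibitem{CN18} N.~Cohen and Z.~Nutov. Approximating Steiner trees and forests with minimum number of Steiner points. \emph{Journal of Computer and System Sciences} 98, 2018.

\bibitem{DWX01} D.-Z. Du, L.~Wang and B.~Xu. The Euclidean bottleneck Steiner tree and Steiner tree with minimum number of Steiner points. In \emph{COCOON}, 2001.

\bibitem{FG88} T.~Feder and D.~H. Greene. Optimal algorithms for approximate clustering. In \emph{STOC}, 1988.

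\bibitem{IK17} S.~Iwata and Y.~Kobayashi. A weighted linear matroid parity algorithm. In \emph{STOC}, 2017.

\bibitem{LZM04} Z.-M. Li, D.-M. Zhu and S.-H. Ma. Approximation algorithm for bottleneck Steiner tree problem in the Euclidean plane. \emph{Journal of Computer Science and Technology} 19, 2004.

\bibitem{PS00} H.~J. Pr\"omel and A.~Steger. A new approximation algorithm for the Steiner tree problem with performance ratio $5/3$. \emph{Journal of Algorithms} 36, 2000.

\bibitem{Ran55} R.~A. Rankin. The closest packing of spherical caps in $n$ dimensions. \emph{Proceedings of the Glasgow Mathematical Association} 2, 1955.

\bibitem{SW92} M.~Sarrafzadeh and C.~K. Wong. Bottleneck Steiner trees in the plane. \emph{IEEE Transactions on Computers} 41:370--374, 1992.

\bibitem{Tre01} L.~Trevisan. Non-approximability results for optimization problems on bounded degree instances. In \emph{STOC}, 2001.

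\bibitem{WD02} L.~Wang and D.-Z. Du. Approximations for a bottleneck Steiner tree problem. \emph{Algorithmica} 32:554--561, 2002.

\bibitem{WL02} L.~Wang and Z.~Li. An approximation algorithm for a bottleneck $k$-Steiner tree problem in the Euclidean plane. \emph{Information Processing Letters} 81, 2002.

\end{thebibliography}

\end{document}
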